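\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Koro}[Def]{Corollary}
\theoremstyle{definition}
\newtheorem{Bsp}[Def]{Example}
\newtheorem{Rem}[Def]{Remark}

\DeclareMathOperator{\ed}{ext.dim}
\DeclareMathOperator{\od}{o.dim}
\DeclareMathOperator{\gd}{gl.dim}
\DeclareMathOperator{\rd}{rep.dim}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\newcommand{\DD}{{\rm D}}
\newcommand{\D}[1]{\mathscr{D}(#1)}
\newcommand{\Db}[1]{\mathscr{D}^b(#1)}
\newcommand{\modcat}{\mbox{\rm -mod}}
\newcommand{\opp}{^{\rm op}}
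\newcommand{\otL}{\otimes^{\mathbf L}}
\newcommand{\lra}{\longrightarrow}

\title{\bf Extension dimensions under derived equivalences:\\ a length-free bound and jumps by two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if two Artin algebras are derived equivalent, then the extension dimension of each is at most twice that of the other plus one, whatever the length of the tilting complex. For every $d\ge 2$ we construct derived equivalent algebras of extension dimensions $d$ and $d+2$. We also show that a first-order version of Oppermann's lower bound for the extension dimension changes by at most two under derived equivalences, and that this constant is optimal.
\end{abstract}

\section{Introduction}

The extension dimension $\ed(A)$ of an Artin algebra $A$ was defined by Beligiannis \cite{Bel} as a counterpart, for module categories, of Rouquier's dimension of a triangulated category \cite{Rou}. It counts the extensions needed to obtain all modules from a single one, and it vanishes exactly when $A$ is representation-finite. Tilting can change the representation type, so the extension dimension is not a derived invariant. We are concerned with the following question.

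\emph{How far apart can the extension dimensions of two derived equivalent algebras be?}

For a derived equivalence $F:\Db{A}\to\Db{B}$, Zhang and Zheng \cite[Theorem 1.1]{ZZ} proved that
\begin{equation}\label{old}
|\ed(A)-\ed(B)|\le \ell(F(A))-1,
\end{equation}
where $\ell(F(A))$ is the length of the tilting complex $F(A)$. Later work treats the extension dimensions of syzygy categories \cite{ZTS}, as well as singular equivalences and recollements \cite{ZZ2}. To our knowledge, (\ref{old}) has remained the best general answer to the question. Its right-hand side depends on $F$ and can be arbitrarily large. Our first result adds a bound in which $F$ does not appear.

\begin{Theo}\label{main-bound}{\rm (Theorem \ref{bound})}
Let $F:\Db{A}\to\Db{B}$ be a derived equivalence of Artin algebras. Then
$$|\ed(A)-\ed(B)|\le\min\{\ell(F(A))-1,\ \ed(A)+1,\ \ed(B)+1\}.$$
In particular, $\ed(B)\le 2\ed(A)+1$ for every algebra $B$ derived equivalent to $A$.
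\end{Theo}

The closest earlier result is due to Zheng and Huang \cite[Theorem 3.3]{ZH}. Following an argument of Han \cite{Han}, they bound the Rouquier dimension of $\Db{A}$ by $2\ed(A)+1$. This does not directly bound $\ed(B)$, because Rouquier's dimension allows all shifts of a generator. We use their decomposition of a complex together with Lemma \ref{transfer}, which converts generation by finitely many complexes into generation by a module.

In the examples of unequal extension dimensions in \cite{ZZ,ZY}, the two values are $0$ and $1$. One might therefore expect that the difference never exceeds one. Our second result shows that this is false.

\begin{Theo}\label{main-jump}{\rm (Theorem \ref{jump})}
For every field $k$ and every integer $d\ge2$, there are finite dimensional $k$-algebras $A$ and $B$ and a derived equivalence $F:\Db{A}\to\Db{B}$ such that
$$\ell(F(A))=3,\qquad \ed(A)=d,\qquad \ed(B)=d+2.$$
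\end{Theo}

The pair $(d,d+1)$ occurs with length two for every $d\ge0$ (Example \ref{one}). So Theorem \ref{main-bound} is sharp for length two, and for length three when the smaller dimension is at least two.

The standard way to bound extension dimensions from below is to use families of modules, following Oppermann \cite{Opp}. In Section \ref{families} we consider a first-order version of this method. It gives an integer $\od(A)\le\ed(A)$, defined by products of Kodaira--Spencer classes. For this invariant we determine the optimal constant.

\begin{Theo}\label{main-family}{\rm (Theorem \ref{family})}
Let $A$ and $B$ be derived equivalent finite dimensional algebras over a field. Then
$$|\od(A)-\od(B)|\le2,$$
and the constant $2$ is optimal. In particular, if $\ed(B)=\od(B)$, then $\ed(B)\le\ed(A)+2$.
\end{Theo}

We also obtain $\ed(B)\le\ed(A)+2$ when $\ed(A)$ attains the upper bound given by the representation dimension (Corollary \ref{classical}). These results suggest that the inequality holds for all derived equivalent Artin algebras. We have neither proved nor disproved this.

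Section 2 fixes notation and collects two facts on ghost maps. Theorem \ref{main-bound} is proved in Section \ref{sec-bound}, and the algebras of Theorem \ref{main-jump} are constructed in Section \ref{sec-jump}. Section \ref{families} contains the proof of Theorem \ref{main-family} and a further example.

\section{Preliminaries}

\subsection{Derived equivalences}

Algebras are Artin algebras over a commutative Artin ring $k$, and functors are $k$-linear. Unless otherwise specified, modules are finitely generated left modules. We write $A\modcat$ for the category of $A$-modules, $\Db{A}$ for its bounded derived category, and $\DD$ for the usual duality. Morphisms are composed from right to left.

A \emph{tilting complex} over $A$ is a perfect complex $T$ which generates the perfect complexes as a thick subcategory and satisfies $\Hom_{\Db{A}}(T,T[i])=0$ for $i\ne0$. Its \emph{length} $\ell(T)$ is the least number of consecutive degrees occupied by a complex of projective modules isomorphic to $T$.

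\begin{Lem}\label{rickard}
$(1)$ {\rm(\cite{R89})} If $T$ is a tilting complex over $A$ and $B=\End_{\Db{A}}(T)\opp$, then there is a derived equivalence $\Db{A}\to\Db{B}$ sending $T$ to $B$.

$(2)$ {\rm(\cite[Lemma 2.1]{HX})} Every derived equivalence $F:\Db{A}\to\Db{B}$ satisfies $\ell(F(A))=\ell(F^{-1}(B))$.

$(3)$ {\rm(\cite{R91})} If $k$ is a field and $A$, $B$ are derived equivalent, then there is a bounded complex of finite dimensional $A$-$B$-bimodules which is invertible for the derived tensor product.
\end{Lem}

\subsection{Extension dimensions}

For classes $\mathcal X,\mathcal Y$ of objects of $\Db{A}$, let $\mathcal X*\mathcal Y$ consist of the objects $W$ that fit into a triangle $X\to W\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. For $G\in\Db{A}$, put
$$[G]_0=\{0\},\qquad [G]_1=\add(G),\qquad [G]_{n+1}=\add([G]_1*[G]_n).$$
Shifts of $G$ are not allowed here. The octahedral axiom gives $[G]_p*[G]_q\subseteq[G]_{p+q}$, and a triangle functor $F$ maps $[G]_n$ into $[F(G)]_n$. If $M$ is a module, then $[M]_n$ consists of modules, and it is the class obtained by using short exact sequences in place of triangles.

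\begin{Def}{\rm(\cite{Bel})} The \emph{extension dimension} $\ed(A)$ is the least $n\ge0$ such that $A\modcat=[M]_{n+1}$ for some $A$-module $M$.
\end{Def}

If $e\in A$ is an idempotent, the functor $X\mapsto eX$ from $A\modcat$ to $eAe\modcat$ is exact and dense. Hence
\begin{equation}\label{corner}
\ed(eAe)\le\ed(A).
\end{equation}

A morphism $f$ in $\Db{A}$ is a \emph{$G$-ghost} if $\Hom(G,f)=0$. The following ghost lemma is a standard induction on $n$; see \cite{Bel,Chr}.

\begin{Lem}\label{ghost}
If $f$ is a composite of $n$ $G$-ghosts and $Y\in[G]_n$, then $\Hom(Y,f)=0$.
\end{Lem}

We also need the usual tower over an algebra of finite global dimension \cite{Chr,KK}, with control of the shifts that occur.

\begin{Lem}\label{tower}
Suppose $\gd(\Gamma)\le d$. Let $a\le b$ be integers and put $P=\bigoplus_{i=a-d}^{b}\Gamma[-i]$. If $Y\in\Db{\Gamma}$ has cohomology only in degrees $a,\dots,b$, then for each $0\le p\le d$ there is a triangle
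$$Y'\lra Y\stackrel{g}{\lra}Y''\lra Y'[1]$$
such that $Y'\in[P]_p$, $Y''\in[P]_{d+1-p}$, and $g$ is a composite of $p$ morphisms, each of which is a ghost for all shifts of $\Gamma$. In particular, $Y\in[P]_{d+1}$.
\end{Lem}

\begin{proof}
Put $Y_0=Y$. Given $Y_j$, choose a sum $P_j$ of shifted projective modules and a morphism $P_j\to Y_j$ that induces a projective cover on each cohomology module. Let $Y_{j+1}$ be its cone. Then $Y_j\to Y_{j+1}$ is zero on cohomology, and $H^i(Y_{j+1})\simeq\Omega H^{i+1}(Y_j)$. Thus $P_j\in\add(P)$ for $j\le d$. Moreover, $Y_d$ has projective cohomology, so $Y_d\simeq P_d$. Take $Y''=Y_p$.
\end{proof}

\section{Derived equivalences}

We first prove the general upper bound and then construct pairs whose extension dimensions differ by two.

\subsection{A bound independent of the length}\label{sec-bound}

The next lemma says that the generator in the definition of the extension dimension may be taken to be a complex.

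\begin{Lem}\label{transfer}
If $B\modcat\subseteq[G]_{m+1}$ for some $G\in\Db{B}$, then $\ed(B)\le m$.
\end{Lem}

\begin{proof}
Represent $G$ by a bounded above complex $P^\bullet$ of projective modules. Let $C_i$ be the cokernel of $P^{-i-1}\to P^{-i}$, and put $M=B\oplus C_0\oplus\dots\oplus C_m$. For any module $K$, every morphism $G\to K[i]$ is represented by a homomorphism $C_i\to K$.

Let $Y$ be a $B$-module. Starting from $K_0=Y$, choose exact sequences
$$0\lra K_{i+1}\lra M_i\lra K_i\lra0\qquad(0\le i\le m)$$
in which $M_i\to K_i$ is a right $\add(M)$-approximation. Every morphism $G\to K_i[i]$ factors through $M_i[i]$. Therefore the connecting morphism $K_i[i]\to K_{i+1}[i+1]$ is a $G$-ghost. By Lemma \ref{ghost}, the composite $Y\to K_{m+1}[m+1]$ is zero. Up to sign, this composite is the last morphism of the triangle
$$K_{m+1}[m]\lra M^\bullet\lra Y\lra K_{m+1}[m+1],$$
where $M^\bullet$ is the complex $M_m\to\dots\to M_0$ in degrees $-m,\dots,0$. Hence $M^\bullet\to Y$ has a section $\sigma$ in $\Db{B}$.

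Let $I(M_j)$ be the minimal injective resolution of $M_j$. Taking successive mapping cones, we obtain an injective resolution $I$ of $M^\bullet$ with subcomplexes
$$0=I_{-1}\subseteq I_0\subseteq\dots\subseteq I_m=I$$
such that $I_j$ resolves $M_j\to\dots\to M_0$ and $I_j/I_{j-1}\simeq I(M_j)[j]$. Since $H^1(I_{j-1})=0$, taking cycles in degree zero gives exact sequences
$$0\lra Z^0(I_{j-1})\lra Z^0(I_j)\lra\Omega^{-j}(M_j)\lra0.$$
Thus $Z^0(I)\in[M']_{m+1}$, where $M'=\bigoplus_{j=0}^m\Omega^{-j}(M)$ does not depend on $Y$.

The section $\sigma$ is represented by a chain map $Y\to I$, that is, by a homomorphism $Y\to Z^0(I)$. Its composite with $Z^0(I)\to H^0(M^\bullet)\to Y$ is the identity. So $Y$ is a direct summand of $Z^0(I)$, and $Y\in[M']_{m+1}$.
\end{proof}

\begin{Theo}\label{bound}
Let $F:\Db{A}\to\Db{B}$ be a derived equivalence of Artin algebras. Then
$$|\ed(A)-\ed(B)|\le\min\{\ell(F(A))-1,\ \ed(A)+1,\ \ed(B)+1\}.$$
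\end{Theo}

\begin{proof}
Put $d=\ed(A)$ and $n=\ell(F(A))-1$. By symmetry and Lemma \ref{rickard}(2), it suffices to show that $\ed(B)\le d+\min\{n,d+1\}$. Choose a module $M$ with $A\modcat=[M]_{d+1}$, and put $G=\bigoplus_{i=0}^n(M\oplus A)[i]$.

After shifting $F$, we may assume that $F(A)$ is a complex of projective modules in degrees $0,\dots,n$. Let $Y$ be a $B$-module and $X=F^{-1}(Y)$. Then $H^i(X)\simeq\Hom(F(A),Y[i])$ vanishes unless $-n\le i\le0$. Truncating a projective resolution, we may take $X$ to be a complex
\begin{equation}\label{window}
X^{-n}\lra X^{-n+1}\lra\cdots\lra X^0
\end{equation}
with $X^i$ projective for $i>-n$. The filtration by brutal truncations shows that
$$X\in[G]_n*[G]_{d+1}\subseteq[G]_{d+n+1}.$$
Next, as in \cite{Han,ZH}, consider the subcomplex $Z\subseteq X$ of cycles. Both $Z$ and $X/Z$ have zero differential and lie in degrees $-n,\dots,0$. So both belong to $[G]_{d+1}$, and $X\in[G]_{2d+2}$.

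It follows that $B\modcat\subseteq[F(G)]_{m+1}$ with $m=d+\min\{n,d+1\}$. Now apply Lemma \ref{transfer}.
\end{proof}

Write $\ell\ell(A)$ for the Loewy length of $A$ and $\rd(A)$ for its representation dimension. If $A$ is not semisimple, then $\ed(A)\le\min\{\ell\ell(A)-1,\gd(A),\rd(A)-2\}$; see \cite{Bel,ZMH}. Almost the same bounds hold on the whole derived equivalence class of $A$.

\begin{Koro}\label{classical}
If $B$ is derived equivalent to $A$, then
$$\ed(B)\le\min\{\ell\ell(A)-1,\ \gd(A),\ \rd(A)\}.$$
In particular, $\ed(B)\le\ed(A)+2$ whenever $\ed(A)=\rd(A)-2$.
\end{Koro}

\begin{proof}
For each of the three values $m$, it suffices to find one object $G$ such that all complexes (\ref{window}) lie in $[G]_{m+1}$. For the first value, use the radical filtration of $X$. Its subquotients are direct sums of objects $S[i]$ with $S$ simple and $0\le i\le n$. For the second, use Lemma \ref{tower}.

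For the third, let $M$ be a generator-cogenerator and $\Gamma=\End_A(M)\opp$. Apply Lemma \ref{tower} to the complex of $\Gamma$-modules $\Hom_A(M,X)$. Since $M$ is a generator, the functor $M\otimes_\Gamma-$ is exact and sends this complex to $X$. Hence we may take $m=\gd(\Gamma)$.
\end{proof}

\subsection{Jumps by two}\label{sec-jump}

From now on $k$ is a field. In this subsection we fix an integer $d\ge2$ and a finite dimensional algebra
$$E=\begin{pmatrix}\Lambda&N\\0&H\end{pmatrix}$$
such that
\begin{equation}\label{hyp}
\gd(\Lambda)\le d,\qquad H\text{ is hereditary},\qquad N\otimes_H\DD H=0.
\end{equation}
We shall construct an algebra $A$ with $\ed(A)\le d$ which is derived equivalent to an algebra having $E$ as a corner. The tilting complexes involved are of the kind studied for triangular matrix rings by Ladkani \cite{Lad}.

The bimodule $\DD H$ is invertible for the derived tensor product, with inverse $\Theta=\RHom_{H\opp}(\DD H,H)$. Thus $-\otL_H\DD H$ is an equivalence with quasi-inverse $-\otL_H\Theta\simeq\RHom_{H\opp}(\DD H,-)$. As a complex of left $H$-modules, $\Theta$ is isomorphic to a complex of projectives in degrees $0$ and $1$.

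\begin{Lem}\label{bimodule}
There is an exact sequence of $\Lambda$-$H$-bimodules $0\to N\to Q\to C\to0$ such that ${}_\Lambda Q$ is injective, $C_H$ is projective, and $Z:=C\otimes_H\DD H$ satisfies $\id({}_\Lambda Z)\le d-2$.
\end{Lem}

\begin{proof}
By (\ref{hyp}), we have $N\otL_H\DD H\simeq N'[1]$ with $N'=\Tor_1^H(N,\DD H)$. Choose an exact sequence of bimodules
$$0\lra N'\lra J^0\lra J^1\lra Z\lra0$$
with $J^0,J^1\in\add(\DD\Lambda\otimes_k\DD H)$. The $J^i$ are injective on each side. So $\id({}_\Lambda Z)\le d-2$, and $Z_H$ is injective because $H$ is hereditary.

Apply $\Hom_{H\opp}(\DD H,-)$ to $J^0\to J^1\to Z$. The result is a complex $U^0\to U^1\to C$, in degrees $0,1,2$, which represents $\RHom_{H\opp}(\DD H,N')\simeq N[-1]$. Hence $U^0\to U^1$ is injective, and $Q=U^1/U^0$ fits into an exact sequence $0\to N\to Q\to C\to0$. The $U^i$ belong to $\add(\DD\Lambda\otimes_kH)$, so ${}_\Lambda Q$ is injective. Finally, since $Z_H$ is injective, $C_H$ is projective and $C\otimes_H\DD H\simeq Z$.
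\end{proof}

As $N\otimes_H\DD H=0$, the map $Q\to C$ induces an isomorphism $Q\otimes_H\DD H\to Z$. Using it as the multiplication, define
$$A=\begin{pmatrix}\Lambda&Q&Z\\0&H&\DD H\\0&0&H\end{pmatrix},$$
and let $e_0,e_1,e_2$ be the diagonal idempotents. An $A$-module is a triple $(X,V_1,V_2)$, consisting of a $\Lambda$-module and two $H$-modules, together with arbitrary homomorphisms
$$Q\otimes_HV_1\lra X,\qquad \DD H\otimes_HV_2\lra V_1.$$

\begin{Lem}\label{tilting}
There is a tilting complex $T$ over $A$ with $\ell(T)\le3$ such that $B=\End_{\Db{A}}(T)\opp$ contains an idempotent $e$ with $eBe\simeq E$.
\end{Lem}

\begin{proof}
Put $Y=Ae_2\otL_H\Theta$. The multiplication map $Ae_1\otL_H\DD H\to Ae_2$ corresponds to a morphism $Ae_1\to Y$ in the derived category of $A$-$H$-bimodules. Complete it to a triangle
$$T_0\lra Ae_1\lra Y\lra T_0[1].$$
We compute the three components of this morphism. After applying $-\otL_H\DD H$, the component at $e_0$ becomes the map $Q\otL_H\DD H\to C\otL_H\DD H=Z$ induced by $Q\to C$. The component at $e_1$ is an isomorphism, and the component at $e_2$ is $0\to\Theta$. Consequently, as complexes of bimodules,
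\begin{equation}\label{components}
e_0T_0\simeq N,\qquad e_1T_0=0,\qquad e_2T_0\simeq\Theta[-1].
\end{equation}

Let $T=Ae_0\oplus Ae_1\oplus T_0$. As a complex of $A$-modules, $Y$ is isomorphic to a complex with terms in $\add(Ae_2)$ in degrees $0,1$. So $T$ is isomorphic to a complex of projectives in degrees $0,1,2$. The objects $Y$ and $Ae_2$ generate the same thick subcategory, and hence $T$ generates the perfect complexes.

For every complex $X$ we have $\RHom_A(Y,X)\simeq\RHom_H(\Theta,e_2X)$. Together with (\ref{components}), this gives
\begin{gather*}
\RHom_A(Ae_0,T_0)\simeq N,\qquad \RHom_A(Ae_1,T_0)=0,\\
\RHom_A(T_0,Ae_i)\simeq e_1Ae_i\quad(i=0,1),\\
\RHom_A(T_0,T_0)\simeq\RHom_A(Y[-1],T_0)\simeq\RHom_H(\Theta,\Theta)\simeq H.
\end{gather*}
All these complexes are concentrated in degree zero, so $T$ is tilting. The identification of $\End(T_0)$ with $\End(\Theta)$ is induced by $X\mapsto e_2X$. Therefore the right action of $H$ on $T_0$ gives $H\simeq\End(T_0)\opp$. Since $e_1Ae_0=0$ and $e_0T_0\simeq N$ as a bimodule, we obtain $\End(Ae_0\oplus T_0)\opp\simeq E$.
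\end{proof}

\begin{Lem}\label{upper}
We have $\ed(A)\le d$.
\end{Lem}

\begin{proof}
\emph{Step 1.} The modules with $V_2=0$ are the modules over the quotient algebra
$$A'=\begin{pmatrix}\Lambda&Q\\0&H\end{pmatrix}.$$
We regard a $\Lambda$-module $X$ as the $A'$-module $(X,0,0)$. This preserves projectives, and $\Ext^i_{A'}(X,W)=\Ext^i_\Lambda(X,e_0W)$. Since $\gd(\Lambda)$ is finite and ${}_\Lambda Q$ is injective, $T'=\DD\Lambda\oplus A'e_1$ is a tilting $A'$-module of projective dimension at most $d$. We have
$$\Gamma:=\End_{A'}(T')\opp\simeq\begin{pmatrix}\Lambda&\Hom_\Lambda(\DD\Lambda,Q)\\0&H\end{pmatrix},$$
where the upper right entry is a projective left $\Lambda$-module. Thus a projective $H$-module has projective dimension at most one over $\Gamma$, and an arbitrary $H$-module has projective dimension at most two. Every $\Gamma$-module is an extension of an $H$-module by a $\Lambda$-module. It follows that $\gd(\Gamma)\le\max\{d,2\}=d$.

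The equivalence $\RHom_{A'}(T',-)$ sends modules to complexes with cohomology in degrees $0,\dots,d$. By Lemma \ref{tower} with $p=d-1$, there is an object $G'$ such that every $A'$-module $W'$ lies in a triangle
\begin{equation}\label{cut}
W_1\lra W'\stackrel{g}{\lra}W_2\lra W_1[1],\qquad W_1\in[G']_{d-1},\quad W_2\in[G']_2.
\end{equation}
Here $g$ is a composite of $d-1$ morphisms that are ghosts for all shifts of $T'$. Any $J\in\add({}_\Lambda Z)$ has injective dimension at most $d-2$ over $\Lambda$, so it belongs to $[\bigoplus_{i=0}^{d-2}T'[-i]]_{d-1}$. By Lemma \ref{ghost},
\begin{equation}\label{kills}
gh=0\quad\text{for all }h:J\to W'\text{ with }J\in\add({}_\Lambda Z).
\end{equation}
We now view (\ref{cut}) and (\ref{kills}) in $\Db{A}$.

\emph{Step 2.} Let $W=(X,V_1,V_2)$ be any $A$-module, and let $I$ be the image of $\DD H\otimes_HV_2\to V_1$. It is a quotient of an injective $H$-module and hence injective. Write $V_1=V_1'\oplus I$. There is an exact sequence
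$$0\lra W'\lra W\lra V\lra0,\qquad W'=(X,V_1',0),\quad V=(0,I,V_2).$$
Put $J=Q\otimes_HI$, which belongs to $\add({}_\Lambda Z)$. This sequence is the pushout of
$$0\lra(J,0,0)\lra(J,I,V_2)\lra V\lra0$$
along the structure map $J\to X\subseteq W'$. So the connecting morphism $V[-1]\to W'$ factors through $J$. By (\ref{kills}), its composite with $g$ is zero. The octahedral axiom for $W_1\to W'\to W$ now gives a triangle
\begin{equation}\label{merge}
W_1\lra W\lra W_2\oplus V\lra W_1[1].
\end{equation}

\emph{Step 3.} The structure map of $V$ is adjoint to a map $V_2\to\Hom_H(\DD H,I)$. The target is projective, so the image is projective too. Hence $V_2=V_2'\oplus P$, where $V_2'$ is the kernel and $P$ is projective. This gives
$$V=(0,0,V_2')\oplus(0,I,P).$$
The first summand has a resolution of length one by modules in $\add(0,0,H)$. The second is an extension of $(0,0,P)$ by $(0,I,0)$. Therefore $V\in[G'']_2$, where
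$$G''=(0,\DD H,0)\oplus(0,0,H)\oplus(0,0,H)[1].$$
By (\ref{cut}) and (\ref{merge}), we have $W\in[G'\oplus G'']_{d+1}$. Lemma \ref{transfer} completes the proof.
\end{proof}

For $m\ge0$, let $E_m$ be the Beilinson algebra. It has primitive orthogonal idempotents $f_0,\dots,f_m$, and $f_jE_mf_i$ is the space $k[y]_{j-i}$ of forms of degree $j-i$ in $y_0,\dots,y_m$. It is known that $\ed(E_m)=m$ \cite[Example 3.4]{ZH}. The lower bound, which is all we use, also follows from Lemmas \ref{lower} and \ref{beilinson} below.

\begin{Theo}\label{jump}
For every $d\ge2$, there are finite dimensional $k$-algebras $A$ and $B$ and a derived equivalence $F:\Db{A}\to\Db{B}$ with $\ell(F(A))=3$, $\ed(A)=d$ and $\ed(B)=d+2$.
\end{Theo}

\begin{proof}
Take $E=E_{d+2}$ and $f=f_0+f_1$. Put
$$H=fEf,\qquad \Lambda=(1-f)E(1-f),\qquad N=(1-f)Ef.$$
Then $H$ is the path algebra of a generalized Kronecker quiver. The quiver of $\Lambda$ has $d+1$ vertices and no oriented cycles, so $\gd(\Lambda)\le d$.

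The dual of $N\otimes_H\DD H$ is $\Hom_{H\opp}(N,H)$. For $j\ge2$, a homomorphism $f_jN\to H$ of right $H$-modules consists of linear maps
$$\varphi_1:k[y]_{j-1}\lra Hf_1=k,\qquad\varphi_0:k[y]_j\lra Hf_0$$
with $\varphi_0(uy_a)=\varphi_1(u)y_a$. For $v\in k[y]_{j-2}$ and $a\ne b$, we get
$$\varphi_1(vy_a)y_b=\varphi_0(vy_ay_b)=\varphi_1(vy_b)y_a.$$
Hence $\varphi_1=0$, and then $\varphi_0=0$. Thus (\ref{hyp}) holds.

Let $A$, $T$ and $B$ be as constructed above, and let $F$ be a derived equivalence sending $T$ to $B$. By Lemmas \ref{rickard} and \ref{tilting}, $\ell(F(A))\le3$. Combining (\ref{corner}), Theorem \ref{bound} and Lemma \ref{upper}, we find
$$d+2\le\ed(E)\le\ed(B)\le\ed(A)+\ell(F(A))-1\le d+2.$$
So equality holds throughout, which proves all three assertions.
\end{proof}

\section{Families of modules}\label{families}

In this section we show that first-order deformations of modules cannot detect a jump larger than the one in Theorem \ref{jump}.

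For a commutative $k$-algebra $S$, put $A_S=A\otimes_kS$, and let $\D{A_S}$ be the derived category of all $A_S$-modules. A class $\omega$ of degree $r$ in the graded commutative Hochschild cohomology ring $\HH^*(S)$ gives morphisms
$$\omega_X:X\lra X[r]\qquad(X\in\D{A_S})$$
by tensoring over $S$. They are natural in $X$, and additive and multiplicative in $\omega$. They commute with the functors given by complexes of bimodules on the $A$-side.

A $k$-derivation $\partial$ of $S$ defines a class in $\HH^1(S)$, which we also denote by $\partial$. For a module $L$, the morphism $\partial_L$ is the class of the self-extension $L\oplus L$ on which $A$ acts diagonally and $S$ acts by
\begin{equation}\label{ks}
s(u,v)=(su,\ sv+\partial(s)u).
\end{equation}
This is the \emph{Kodaira--Spencer class} of $L$ along $\partial$. By (\ref{ks}), it is compatible with flat base change $S\to S'$ whenever $\partial$ is extended to a derivation of $S'$.

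We write $K=k(x_1,\dots,x_m)$ and $\partial_i=\partial/\partial x_i$.

\begin{Def}
The \emph{first-order Oppermann dimension} $\od(A)$ is the supremum of the integers $r\ge0$ for which there are $m\ge r$ and an $A_K$-module $L$, finite dimensional over $K$, with $(\partial_1\cdots\partial_r)_L\ne0$.
\end{Def}

This is a variant of the invariant behind Oppermann's lower bounds \cite{Opp}; see also \cite{Rin}. Oppermann tests a family against extensions of arbitrary finite length modules over the parameter ring. We use only first-order deformations, and we allow extra parameters. As with (\ref{corner}), we have $\od(eAe)\le\od(A)$ for every idempotent $e$. The next lemma is Oppermann's argument in our setting.

\begin{Lem}\label{lower}
For every finite dimensional algebra $A$, we have $\od(A)\le\ed(A)$.
\end{Lem}

\begin{proof}
Let $A\modcat=[M]_{d+1}$. Suppose that $\omega=\partial_1\cdots\partial_{d+1}$ is nonzero on a finite dimensional $A_K$-module $L$. Choose a localization $R=k[x_1,\dots,x_m][h^{-1}]$ and an $A_R$-module $\mathcal L$, free of finite rank over $R$, with $K\otimes_R\mathcal L\simeq L$. The groups
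$$\Ext^j_{A_R}(\mathcal L,\mathcal L)\quad\text{and}\quad\Ext^j_{A_R}(M\otimes_kR,\mathcal L)$$
are the cohomology of complexes of finitely generated projective $R$-modules. After localizing further, we may assume that for $j\le d+1$ they are free and commute with base change to every residue field of $R$. We may also assume that $\omega_{\mathcal L}$ remains nonzero after each such base change.

Choose a maximal ideal of $R$ whose residue field $k'$ is separable over $k$, and put $L'=k'\otimes_R\mathcal L$. The classes $(\partial_i)_{\mathcal L}$, for $1\le i\le d+1$, specialize to morphisms $\kappa_i:L'\to L'[1]$ in $\Db{A_{k'}}$ with nonzero product.

The class $\partial_i$ vanishes on $M\otimes_kR$, since $u\mapsto(u,(1\otimes\partial_i)u)$ splits (\ref{ks}). By naturality, $(\partial_i)_{\mathcal L}$ annihilates $\Ext^j_{A_R}(M\otimes_kR,\mathcal L)$. Therefore $\kappa_i[j]$ is an $(M\otimes_kk')$-ghost for $0\le j\le d$. By separability, $L'$ is a direct summand of the $A_{k'}$-module $L'\otimes_kk'$, so $L'\in[M\otimes_kk']_{d+1}$. Lemma \ref{ghost} now says that the product of the $\kappa_i$ is zero, a contradiction.
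\end{proof}

\begin{Lem}\label{beilinson}
We have $\od(E_m)\ge m$ and $\od(E_m\otimes_kE_1)\ge m+1$.
\end{Lem}

\begin{proof}
Let $L$ be the $(E_m)_K$-module with $K$ at each vertex, on which $y_0$ acts as $1$ and $y_i$ acts as $x_i$ for $i\ge1$. Under Beilinson's equivalence \cite{Bei}, $L$ corresponds to the skyscraper sheaf at the point $(1:x_1:\dots:x_m)$ of $\mathbb P^m_K$. Its Ext algebra is the exterior algebra on the tangent space. By (\ref{ks}), $(\partial_i)_L$ is, up to sign, the first-order deformation of the $i$-th coordinate. These classes form a basis of the tangent space, so their product is nonzero. The same argument on $\mathbb P^m\times\mathbb P^1$ proves the second inequality.
\end{proof}

To pass from modules to complexes, we encode a complex of any length in a module with two commuting nilpotent endomorphisms. The square-zero matrix used in the proof is familiar from the theory of differential modules \cite{ABI}.

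\begin{Lem}\label{encode}
Let $X$ be a bounded complex of finite dimensional $A_K$-modules. There are an $A_K[t_1,t_2]$-module $\widetilde X$ and a bounded complex $U$ of free $k[t_1,t_2]$-modules with the following properties.

$(1)$ $\widetilde X$ is finite dimensional over $K$, and $t_1,t_2$ act nilpotently on it.

$(2)$ $X$ is a direct summand of the complex of $A_K$-modules $\widetilde X\otimes_{k[t_1,t_2]}U$.
\end{Lem}

\begin{proof}
We may assume that $X$ lies in degrees $0,\dots,n$. For $0\le a\le n+1$, let $\widetilde X_{a,b}$ be the degree $b$ term of the truncation $\tau_{\le a}X$. Thus it is $X^b$ for $b<a$, the module of cycles $Z^b(X)$ for $b=a$, and zero for $b>a$. Put $\widetilde X_{a,b}=0$ for all other $a$.

On $\widetilde X=\bigoplus\widetilde X_{a,b}$, let $t_1$ act by the inclusions $\tau_{\le a}X\to\tau_{\le a+1}X$ for $a\le n$, and by zero for $a=n+1$. Let $t_2$ act by the differential of each $\tau_{\le a}X$. These operators commute and have bidegrees $(1,0)$ and $(0,1)$, so (1) holds.

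Let $U$ have the term $k[t_1,t_2]^2$ in each degree $0,\dots,n$, with differential
$$\begin{pmatrix}t_1\\t_2\end{pmatrix}\begin{pmatrix}t_2&-t_1\end{pmatrix}
=\begin{pmatrix}t_1t_2&-t_1^2\\t_2^2&-t_1t_2\end{pmatrix}.$$
This matrix has square zero. The complex $\widetilde X\otimes U$ is the direct sum, over $(p,q)\in\mathbb Z^2$, of the subcomplexes whose term in degree $i$, for $0\le i\le n$, is
$$\widetilde X_{p+i+1,\,q+i}\oplus\widetilde X_{p+i,\,q+i+1}.$$
For $(p,q)=(0,0)$, this term is $X^i\oplus0$, and the differential $t_1t_2$ is that of $X$. This proves (2).
\end{proof}

\begin{Lem}\label{vanish}
Let $r=\od(A)$ and $m\ge r+3$. Then $\partial_1\cdots\partial_{r+3}$ vanishes on every bounded complex $X$ of finite dimensional $A_K$-modules.
\end{Lem}

\begin{proof}
Choose $\widetilde X$ and $U$ as in Lemma \ref{encode}. Then $\widetilde X$ is a module over $A_S$, where $S=K[t_1,t_2]_{(t_1,t_2)}$. Extend the $\partial_i$ to $S$ by $\partial_i(t_j)=0$. Put $\delta_j=\partial/\partial t_j$ and $\omega=\partial_3\cdots\partial_{r+3}$.

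For $a=(a_1,a_2)\in\{0,1\}^2$, consider the subfield
$$K_a=k(x_1+a_1t_1,\ x_2+a_2t_2,\ x_3,\dots,x_m)$$
of $S$. It maps isomorphically onto the residue field of $S$, and $S=K_a[t_1,t_2]_{(t_1,t_2)}$. In particular, $\widetilde X$ is finite dimensional over $K_a$. The class $\omega$ is a product of $r+1$ distinct coordinate derivations of $K_a$. By the definition of $r$, it vanishes on $\widetilde X$ regarded as an $A_{K_a}$-module. By base change, it vanishes on the $A_S$-module $S\otimes_{K_a}\widetilde X$.

The derivations $\delta_j-a_j\partial_j$, for $j=1,2$, are zero on $K_a$. Their product
$$\eta_a=(\delta_1-a_1\partial_1)(\delta_2-a_2\partial_2)$$
therefore comes from $\Ext^2_{S\otimes_{K_a}S}(S,S)$. Over $S\otimes_{K_a}S$, the module $S$ is resolved by the Koszul complex on the two elements $t_j\otimes1-1\otimes t_j$. As this resolution has length two, $\eta_a$ factors through the multiplication map $(S\otimes_{K_a}S)[2]\to S[2]$. Hence $(\eta_a)_{\widetilde X}$ factors through $(S\otimes_{K_a}\widetilde X)[2]$. By the naturality of $\omega$, we conclude that
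$$(\eta_a\omega)_{\widetilde X}=0\quad\text{in }\D{A_S}$$
for each of the four choices of $a$. Since
$$\eta_{(1,1)}-\eta_{(1,0)}-\eta_{(0,1)}+\eta_{(0,0)}=\partial_1\partial_2,$$
it follows that $(\partial_1\partial_2\omega)_{\widetilde X}=0$.

Finally, apply the triangle functor $-\otimes_{k[t_1,t_2]}U:\D{A_S}\to\D{A_K}$. Because $\partial_i(t_j)=0$, it carries the extension (\ref{ks}) for $\partial_i$ to the corresponding extension of complexes. So $\partial_1\partial_2\omega$ vanishes on $\widetilde X\otimes U$, and therefore on its direct summand $X$.
\end{proof}

\begin{Theo}\label{family}
Let $A$ and $B$ be derived equivalent finite dimensional $k$-algebras. Then
$$|\od(A)-\od(B)|\le2,$$
and the constant $2$ is optimal. If $\ed(B)=\od(B)$, then $\ed(B)\le\ed(A)+2$.
\end{Theo}

\begin{proof}
Let $s=\od(B)$, and choose a finite dimensional $B_K$-module $L$ with $(\partial_1\cdots\partial_s)_L\ne0$. Let $T$ be an invertible complex of $A$-$B$-bimodules, as in Lemma \ref{rickard}(3). The functor $T\otL_B-$ is an equivalence $\D{B_K}\to\D{A_K}$ that commutes with the action of $\HH^*(K)$. Thus $\partial_1\cdots\partial_s$ is nonzero on $T\otL_BL$, which is isomorphic to a bounded complex of finite dimensional $A_K$-modules. Lemma \ref{vanish} gives $s\le\od(A)+2$. The inequality follows by symmetry, and the last assertion follows from Lemma \ref{lower}.

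For the algebras of Theorem \ref{jump}, Lemmas \ref{lower} and \ref{beilinson} give $\od(A)\le d$ and $\od(B)\ge\od(E_{d+2})\ge d+2$. So the constant cannot be lowered.
\end{proof}

Families also show that a jump by one occurs in every dimension.

\begin{Bsp}\label{one}
Let $H_0$ be the path algebra of the quiver formed by two paths $1\to2\to4$ and $1\to3\to4$. Let $C_0$ be its quotient by the square of the radical. Then $C_0$ is representation-finite and is tilted from $H_0$; see \cite[Section 2.2]{ZY}. For $d\ge0$, put
$$A=E_d\otimes_kC_0,\qquad B=E_d\otimes_kH_0.$$
Tensoring the tilting module with $E_d$ gives a derived equivalence between $A$ and $B$ of length at most two.

The vertices of $E_d$ give each $A$-module a filtration with $d+1$ subquotients, each a $C_0$-module placed at one vertex. Hence $\ed(A)\le d$. The corner of $H_0$ at the vertices $1$ and $4$ is the Kronecker algebra $E_1$. So $\ed(B)\ge d+1$ by (\ref{corner}) and Lemmas \ref{lower} and \ref{beilinson}. Theorem \ref{bound} now forces $\ed(A)=d$ and $\ed(B)=d+1$.
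\end{Bsp}

\begin{Rem}
Let $\mu(d)$ be the largest extension dimension of an Artin algebra that is derived equivalent to one of extension dimension $d$. Our results give
$$\mu(0)=1,\qquad 2\le\mu(1)\le3,\qquad d+2\le\mu(d)\le2d+1\quad(d\ge2).$$
We do not know the exact value for any $d\ge1$. By Corollary \ref{classical} and Theorem \ref{family}, a derived equivalent pair over a field with $\ed(B)\ge\ed(A)+3$ would have to satisfy both $\ed(A)<\rd(A)-2$ and $\od(B)<\ed(B)$.
\end{Rem}

\end{document}
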